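# Fast Simulation of Slowly Evolving Soliton Patterns in Optical Resonators with Guaranteed Accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

Patterns in driven dissipative systems often rearrange far more slowly than their constituents relax. In a Kerr resonator, solitons separated by a distance $d$ interact with a strength $\varepsilon=e^{-\sigma d}$, where $\sigma$ is the decay rate of their tails. The recently introduced synergetic method follows this motion by projecting the Lugiato-Lefever equation onto the slow eigenmodes of its Jacobian. We prove that this projection leaves a field error of order at least $\varepsilon$, even with exact time integration. We then present a method that requires no eigenvalue computations and takes time steps proportional to $1/\varepsilon$, independent of the tolerance. With polynomials of degree $s$ in time and $N$ grid points, a step costs $O(s^4N+s^2N\log N)$ operations and has an error proportional to $2^{-s}$. The degree may be as large as a constant times $1/\varepsilon$, so the attainable error is doubly exponentially small in the separation. The bound holds for the fully discrete scheme, with constants independent of the number of solitons. For a pattern that relaxes in a potential well, the whole evolution for $0\le t<\infty$ is obtained to accuracy $\delta$, up to a rigid rotation, in $O(\log(1/\delta))$ steps.

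## 1. Introduction

A system that is driven far from equilibrium can organize itself into structures with very few active degrees of freedom. The remaining degrees of freedom are strongly damped and follow the active ones, an observation that Haken formulated as the slaving principle [1]. This separation simplifies the physics, but it makes the equations stiff.

Kerr resonators are an important example. They are modeled by the Lugiato-Lefever equation (LLE) [2], whose solitons generate frequency combs and can bind into molecules. Each soliton relaxes within a few photon lifetimes, while the forces between solitons fall off exponentially with their separation. Leading-order laws for such forces are well established [3, 4], and recent work has obtained them for further cavity models [5, 6].

Two numerical approaches go beyond these laws. For the Ginzburg-Landau equation, Rossides et al. [7] and Turner and Lloyd [8] expand a center manifold in the interaction strength $\varepsilon$ and obtain the pulse velocities up to terms of order $\varepsilon^3$. For the LLE, Akter et al. [9] introduced the synergetic method, which recomputes the slow eigenmodes of a dense Jacobian at each stage. They report speed-ups as large as $10^5$ over split-step integration and follow molecules of up to eight solitons. Both approaches are of fixed order in $\varepsilon$, and these papers assess their discrete schemes by numerical tests.

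In this work, we introduce the *co-moving series method* and prove three results.

- It follows any number of well-separated solitons with steps proportional to $1/\varepsilon$, at a cost per step that is nearly linear in the number of grid points. Its error can be made exponentially small in $1/\varepsilon$ (Theorem 1).
- In a potential well its error does not accumulate. On a ring of circumference $X$, the complete relaxation is computed to accuracy $\delta$ in $O(X\log^6(X/\delta))$ operations (Theorem 2).
- The synergetic projection has a field error of order at least $\varepsilon$ when the solitons move at speeds of that order (Theorem 3).

The results are analytical and hold for sufficiently large separations. We report no simulations.

## 2. Basic Equations and the Co-moving Series Method

### 2.1. Governing equations

We use the normalization of [9] on a ring of circumference $X$,

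$$
\psi_t=f(\psi)=-(1+i\alpha)\psi+\tfrac i2\psi_{xx}+i|\psi|^2\psi+F. \tag{1}
$$

We regard $\psi$ as a vector in $\mathbb R^2$ and write $J$ for multiplication by $i$. The Jacobian is

$$
\mathcal L[\psi]=-1+J\big(\tfrac12\partial_x^2+\mathsf S(\psi)\big),\qquad \mathsf S(\psi)=(|\psi|^2-\alpha)I+2\psi\psi^{\rm T}. \tag{2}
$$

Let $\psi_c+\varphi(x)$ be a stationary soliton on the line, with constant pedestal $\psi_c$. We set $\mathcal L_c=\mathcal L[\psi_c]$ and $\mathcal L_1=\mathcal L[\psi_c+\varphi]$. Then $f(\psi_c+u)=\mathcal L_cu+Q(u)$, where $Q$ contains only quadratic and cubic terms. Our standing assumption is that the single soliton is spectrally stable.

**(H)** On $L^2(\mathbb R)$, zero is an algebraically simple eigenvalue of $\mathcal L_1$, and the rest of the spectrum has real part bounded above by a negative constant.

The single-soliton spectrum computed in [9] has this form. Bengel [10, Theorems 1 and 2] proved that such a soliton exists when $F^2/\alpha>8/\pi^2$ is fixed and $\alpha$ is large.

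We write $\langle u_1,u_2\rangle=\int_{\mathbb R}u_1\cdot u_2\,dx$, where one factor may be periodic. Let $\zeta$ satisfy $\mathcal L_1^*\zeta=0$ and $\langle\zeta,\varphi'\rangle=1$. By (H), $\mathcal L_c$ has an inverse $G$, which is convolution with a kernel $g$, and the pedestal is a hyperbolic equilibrium of the stationary equation. Hence there are $\sigma,\rho>0$ such that

$$
|g(x)|+|g'(x)|\le Ce^{-\sigma|x|},\qquad
|\varphi^{(k)}(x)|+|\zeta^{(k)}(x)|\le C_ke^{-\sigma|{\rm Re}\,x|}\quad(|{\rm Im}\,x|\le4\rho). \tag{3}
$$

The continuation into the strip follows from Cauchy's existence theorem for the stationary equation and its adjoint linearization. When the spatial exponents are simple, as they are for oscillating tails, $\sigma$ can be taken to be their smallest positive real part. We decrease $\rho$ so that $\rho\le1/4$ and $e^{2\sigma\rho}\le2$.

Unless stated otherwise, $c$, $C$ and $\eta$ denote positive constants that depend only on the single soliton and on $\sigma$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function, and $|a|$ is the Euclidean norm of $a\in\mathbb R^n$.

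### 2.2. Numerical timescale of the interaction

We place $n$ solitons at $p_1<\dots<p_n$ and extend the sequence by $p_{j+n}=p_j+X$. Sums over solitons run over $j\in\mathbb Z$. We define

$$
d=\min_j(p_{j+1}-p_j),\qquad \varepsilon=e^{-\sigma d},\qquad \varphi_j=\varphi(\cdot-p_j),\qquad \Psi_p=\psi_c+\sum_j\varphi_j .
$$

The weights $\omega_j=e^{-\sigma|x-p_j|}$ satisfy

$$
\sum_j\omega_j^{1/4}\le C,\qquad \sum_{j\ne k}\omega_j\omega_k\le C\varepsilon. \tag{4}
$$

For the second bound, the weights of the two solitons adjacent to $x$ have a product of at most $\varepsilon$. Every other pair contains a soliton at a distance of at least $d$ from $x$, and the sums are geometric.

Each monomial in $f(\Psi_p)=Q(\sum\varphi_j)-\sum Q(\varphi_j)$ involves two different solitons. Therefore $f(\Psi_p)=O(\varepsilon)$ uniformly in $x$ and $n$, and the natural timescale of the pattern is $1/\varepsilon$.

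### 2.3. The Co-moving Series Method

Within a time step that starts from positions $p$, we write

$$
\psi^{\rm a}(t)=\Psi_{p(t)}+w(t),\qquad p(t)=p+\int_0^tv(t')\,dt'. \tag{5}
$$

This is the usual decomposition into pulses and a remainder [3, 4, 7]. Its defect in the LLE is $D=f(\psi^{\rm a})-\psi^{\rm a}_t=\mathcal L_cw+\mathcal N$, where

$$
\mathcal N=Q\Big(\sum_j\varphi_j+w\Big)-\sum_jQ(\varphi_j)+\sum_jv_j\varphi_j'-w_t \tag{6}
$$

and $\varphi_j$ is now centered at $p_j(t)$. We fix the decomposition by the least-squares conditions $\Gamma_j:=\langle\varphi_j',w\rangle=0$.

We take $z=(v,w)$ to be a polynomial of degree $s$ in $t$, and we require that

$$
\mathcal F(z):=\big[\,(\Gamma,\;w+G\mathcal N)\,\big]_s=0, \tag{7}
$$

where $[\,\cdot\,]_s$ denotes the Taylor polynomial of degree $s$ at $t=0$. No initial value is prescribed for $w$. We will see that Eq. (7) determines it, and hence determines a quasi-stationary field

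$$
\Phi(p)=\Psi_p+w(0;p).
$$

Only the positions are carried from one step to the next, so errors in the damped modes cannot accumulate.

### 2.4. Discretization Approach

We use the grid $x_l=l\,\Delta x$ with $\Delta x=X/N$. Let $\hat\kappa$ be a smooth even function that equals one on $[-\pi/2,\pi/2]$ and is supported in $(-\pi,\pi)$. The filtered interpolant

$$
Pu(x)=\sum_{l\in\mathbb Z}u(x_l)\,\kappa\big((x-x_l)/\Delta x\big)
$$

multiplies the discrete Fourier coefficients of $u$ by $\hat\kappa(k\Delta x)$. Thus $GPu$ is computed with fast Fourier transforms. Uniformly in $X$,

$$
\|Pu\|_\infty\le C\|u\|_\infty,\qquad \|u-Pu\|_\infty\le C\Delta x\|u_x\|_\infty,\qquad
\|u-Pu\|_\infty\le Ce^{-c/\Delta x}\sup_{\rm strip}|u|, \tag{8}
$$

where the last bound applies if $u$ is analytic in a fixed strip. The first two bounds follow from the rapid decay of $\kappa$ and from $P1=1$. For the third, we split $u$ into smooth frequency bands of unit width. A contour shift bounds the band at wavenumber $k$ by $Ce^{-c|k|}\sup|u|$, and $P$ reproduces all wavenumbers with $|k|\Delta x\le\pi/2$.

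The discrete residual $\mathcal F_\Delta$ is obtained from Eq. (7) by replacing $G$ with $GP$ and evaluating $\Gamma$ with the trapezoidal rule. To solve $\mathcal F_\Delta=0$, we need an approximate inverse of

$$
\mathcal B(v,w)=\Big(\big(\langle\varphi_j',w\rangle\big)_{j=1}^n,\;\;w+G\sum_j\big(Q'(\varphi_j)w+v_j\varphi_j'\big)\Big), \tag{9}
$$

in which the positions are frozen at $p$. We give $\mathbb R^n\times C^1$ the maximum norm over all components of $v$, $w$ and $w_x$.

**Lemma 1.** *For large $d$ and small $\Delta x$, there is an invertible operator $\mathcal A$ with norm at most $C$ such that $I-\mathcal A\mathcal B$ has norm at most $1/4$. It is built from fixed single-soliton data, and it acts on grid values in $O(N)$ operations.*

*Proof.* For one soliton on the line, $\mathcal B=I+\mathcal K$, where

$$
\mathcal K(v,w)=\big(\langle\varphi',w\rangle-v,\;G(Q'(\varphi)w+v\varphi')\big).
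$$

The map $x\mapsto g(x-\cdot)Q'(\varphi(\cdot))$ is continuously differentiable with values in $L^1$. This map, the function $G\varphi'$ and their derivatives are $O((1+|x|)e^{-\sigma|x|})$. We cut them off in $x$ and approximate them on the remaining compact interval. For any $\mu>0$, this gives an operator of finite rank,

$$
\mathcal K^0(v,w)=\Big(\langle\mathsf b_0,w\rangle-v,\;\;v\,\mathsf a_0+\sum_{i=1}^{\ell}\mathsf a_i\langle\mathsf b_i,w\rangle\Big),\qquad \mathsf a_i,\mathsf b_i\in C_c^\infty .
$$

On the unit ball, the first component of $\mathcal K-\mathcal K^0$ is at most $\mu$. The second component and its derivative are at most $\mu e^{-\sigma|x|/2}$. In particular, $\mathcal K$ is compact.

If $(I+\mathcal K)(v,w)=0$, then $w$ decays exponentially and $\mathcal L_1w+v\varphi'=0$. Pairing with $\zeta$ gives $v=0$. Then $w$ is a multiple of $\varphi'$, and $\langle\varphi',w\rangle=0$ gives $w=0$. Hence $I+\mathcal K$ is invertible.

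For small $\mu$, it follows that $(I+\mathcal K^0)^{-1}=I+\mathcal T$, where the norm of $\mathcal T$ is at most a constant $C_1$ independent of $\mu$. Since $\mathcal T=-\mathcal K^0+\mathcal K^0(I+\mathcal K^0)^{-1}\mathcal K^0$, it reads only $v$ and the numbers $\langle\mathsf b_i,w\rangle$, and its output function is a combination of the $\mathsf a_i$.

We translate these operators to the positions $p_j$. For large $d$ the translates have disjoint supports, so $I+\sum\mathcal T_j$ is the exact inverse of $I+\sum\mathcal K_j^0$ and has norm at most $1+C_1$. The operator $I+\sum\mathcal K_j^0$ differs from $\mathcal B$ by at most $\mu\sup_x\sum\omega_j^{1/2}\le3\mu$. We fix $\mu$ so that $3\mu(1+C_1)\le1/8$.

Let $\mathcal A$ be $I+\sum\mathcal T_j$ with its integrals replaced by trapezoidal sums. This changes it by $O(\Delta x)$ and gives the stated bounds. It is surjective because $\mathcal A\mathcal B$ is invertible, and therefore injective because $\mathcal A-I$ has finite rank. Its cost is $O(n/\Delta x)=O(N)$. ∎

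**Algorithm.** Given the positions $p^m$ at time $t_m$:

1. Set $h=c_1/\varepsilon(p^m)$ and $z=0$.
2. Repeat the update $z\leftarrow z-\mathcal A\,\mathcal F_\Delta(z)$ a total of $s$ times, applying $\mathcal A$ to each Taylor coefficient.
3. Use Eq. (5) as the numerical field on $[t_m,t_m+h]$. Set $p^{m+1}=p^m+\int_0^hv\,dt$ and $t_{m+1}=t_m+h$.

In step 2, we omit soliton $j$ at grid points where $\omega_j<\varepsilon^22^{-s}$. We call $p$ *admissible* if

$$
d\ge d_0,\qquad 1\le s\le c_2/\varepsilon,\qquad \Delta x\le c_3/s. \tag{10}
$$

The constants $d_0,c_1,c_2,c_3$ are fixed in Section 3. They do not depend on $n$ or $X$.

We count exact arithmetic operations, with an evaluation of the precomputed functions $\varphi,\varphi',\mathsf a_i,\mathsf b_i$ counted as one operation. Each grid point sees $O(s)$ solitons. For each of them, $(\varphi,\varphi')(x_l-p_j(t))$ satisfies a differential equation in $t$ whose right side is $v_j(t)$ times a cubic polynomial. Its Taylor coefficients therefore cost $O(s^2)$ operations. One update costs $O(s^3N+sN\log N)$, and one step costs

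$$
O(s^4N+s^2N\log N). \tag{11}
$$

### 2.5. Comparison to Other Methods for Slow Dynamics

The synergetic method [9] computes left and right eigenvectors of a dense $2N\times2N$ matrix at every stage. Its quasi-stationary states form an intrinsic low-dimensional manifold in the sense of Maas and Pope, whose accuracy was analyzed by Kaper and Kaper [11]. Theorem 3 concerns a separate source of error: the projected *flow* does not damp the fast modes.

The schemes of [7, 8] are closest to ours. They drop $w_t$ and solve a stationary equation for $w$, which corresponds roughly to $s=0$. The authors of [7] observe that higher orders can be derived successively. Equation (7) produces all orders with one iteration, and we control its constants as the order grows. The center-manifold theory behind those schemes [4] concerns parabolic equations. The LLE has no parabolic smoothing and needs a different stability argument.

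Implicit stiff solvers [12] make no slow-manifold approximation and can follow collisions. We do not know of error and cost bounds for them on this problem that are uniform in $\varepsilon$ and $n$.

Several of our ingredients are known. Requiring $w$ to have degree $s$ is a form of the zero-derivative principle [13]. Exponentially accurate slow manifolds of analytic slow-fast systems were constructed by MacKay and by Kristiansen and Wulff [14]. Lemma 1 uses the classical finite-rank approximation of integral equations [15], and the energy in Lemma 3 is a version of the damping estimate in [16]. Our contribution is the discrete algorithm, its uniform error and cost bounds for the LLE, and the lower bound for the synergetic flow.

## 3. Results

We begin with a single step and then treat general patterns and relaxing molecules. Throughout, we write

$$
\delta_s=\sqrt X\,2^{-s}.
$$

After proving the lemmas, we may increase $d_0$ and decrease $c_2$. They then also apply to every configuration within distance one, in the maximum norm, of an admissible configuration.

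### 3.1. Single time step

**Lemma 2.** *The constants in Eq. (10) and $c_1$ can be chosen so that, for admissible $p$, Eq. (7) has a solution with the following properties for $0\le t\le h$.*

*(a) $|v|_\infty+\|w\|_{C^1}\le C\varepsilon$, $\;|v_t|_\infty+\|w_t\|_{C^1}\le C\varepsilon^2$, and $|p(t)-p|_\infty\le\rho/2$.*

*(b) $\|D\|_{C^1}\le C\varepsilon2^{-s}$, and hence $\|D\|_{H^1}\le C\varepsilon\delta_s$.*

*(c) If $|y-p|_\infty\le\rho$, then $\|w(0;y)-w(t;p)\|_{C^1}\le C\varepsilon\,(2^{-s}+|y-p(t)|_\infty)$.*

*(d) The polynomial computed by the algorithm differs from $(v,w)$ by at most $C\varepsilon2^{-s}$.*

*Proof.* For a power series $u=\sum u_kt^k$, let $|u|_R=\sum|u_k|R^k$. This norm is submultiplicative and does not increase under truncation. We also have

$$
\Big|\int_0^tu\,\Big|_R\le R|u|_R,\qquad |u(t_1+\cdot)|_R\le|u|_{R+|t_1|},\qquad |u_t|_R\le\frac sR|u|_R\quad\text{if }\deg u\le s. \tag{12}
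$$

Let $\|z\|_R$ be the supremum of this norm over the components of $v$, $w(x)$ and $w_x(x)$. Equivalently, it is the largest maximum norm of $\sum\pm R^kz_k$ over all choices of signs. Linear operators that act on each coefficient therefore keep their bounds. By Eq. (3) and Cauchy's inequalities,

$$
|\varphi^{(k)}(x-p_j-q)|_R\le C_k\,\omega_j({\rm Re}\,x)\qquad\text{if }|q|_R\le\rho,\quad|{\rm Im}\,x|\le\rho. \tag{13}
$$

*Contraction.* By Eq. (4), there is a constant $K_0$ such that $\mathcal A\mathcal F(0)$ and $\mathcal A\mathcal F_\Delta(0)$ have norm at most $K_0\varepsilon/4$. We work in the ball $\|z\|_R\le K_0\varepsilon$, for any $R\in[h/2,4h]$. The displacement $q=\int_0^tv$ satisfies $|q_j|_R\le K_0\varepsilon R\le4K_0c_1$, which we require to be at most $\rho/2$.

Let $\Sigma=\sum\varphi_j$, and let $\varphi_j^0$ denote a soliton at its frozen position. Subtracting from $\mathcal N$ the linear terms retained in $\mathcal B$ leaves

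$$
\Big\{Q(\Sigma)-\sum Q(\varphi_j)\Big\}+\Big\{Q(\Sigma+w)-Q(\Sigma)-\sum Q'(\varphi_j^0)w\Big\}+\sum v_j(\varphi_j-\varphi_j^0)'-w_t .
$$

Since $G$ maps $C^0$ to $C^1$, we need only bound these four terms uniformly in $x$. We use Eqs. (4), (12) and (13).

- The derivative of each of the first three terms with respect to $q$ is $O(\varepsilon)$. This contributes $C\varepsilon R$ to the Lipschitz constant in $z$.
- The derivative of the second term with respect to $w$ is $Q'(\Sigma+w)-\sum Q'(\varphi_j^0)=O(\varepsilon+\varepsilon R)$.
- The derivative of the third term with respect to $v$, at fixed $q$, is $O(\varepsilon R)$.
- The fourth term has norm at most $s/R$.

In the same way, $\Gamma$ differs from its frozen form by a map with Lipschitz constant $C\varepsilon R$. By Eq. (8), discretizing $\mathcal B$ changes it by $O(\Delta x)$. Thus both $\mathcal F-\mathcal B$ and $\mathcal F_\Delta-\mathcal B$ have Lipschitz constants at most

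$$
C(\varepsilon+\varepsilon R+s/R+\Delta x)\le C(\varepsilon+4c_1+2c_2/c_1+c_3).
$$

We choose $c_1$ small, then $c_2$ and $c_3$ small, and $d_0$ large. By Lemma 1, both $I-\mathcal A\mathcal F$ and $I-\mathcal A\mathcal F_\Delta$ then contract by a factor $1/2$ and map the ball into the ball of radius $3K_0\varepsilon/4$.

Hence $\mathcal F$ has a unique zero $z_*$ in the ball. By uniqueness, it is independent of $R$ and of the grid, and it commutes with rotations of the ring. For every $z$ in the ball,

$$
\|z_*\|_{4h}\le K_0\varepsilon/2,\qquad \|z-z_*\|_R\le C\|\mathcal F(z)\|_R. \tag{14}
$$

Part (a) follows from the first bound and Cauchy's inequality in $t$.

*Defect.* At $z_*$, the series $\mathcal N$, $\mathcal N_x$ and $\Gamma$ are $O(\varepsilon)$ at radius $4h$. Equation (7) gives $D=\mathcal N-[\mathcal N]_s$ and $[\Gamma]_s=0$. At radius $2h$, the series $D$, $D_x$ and $\Gamma$ are therefore $O(\varepsilon2^{-s})$. This proves (b).

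*Matching.* Let $\tilde z=z_*(t+\cdot)$. Since $\varepsilon(y)/\varepsilon\in[1/2,2]$, the radius $R=h$ is allowed for the problem based at $y$, and $\tilde z$ lies in its ball. For the problem based at $p(t)$, the residual of $\tilde z$ is the truncation of $(\Gamma,GD)(t+\cdot)$. By Eq. (12), it is $O(\varepsilon2^{-s})$ at radius $h$. Moving the base to $y$ adds $O(\varepsilon|y-p(t)|_\infty)$, because derivatives with respect to the positions are $O(\varepsilon)$. Equation (14) now gives (c).

*Discretization.* With $v$ fixed, $\mathcal L_cw+[\mathcal N]_s=0$ is a second-order differential equation in $x$ for the coefficients of $w$. It is analytic for $|{\rm Im}\,x|\le\rho$. For $|w|_{4h}\le1$, its right side is uniformly Lipschitz and bounded by $C(\varepsilon+|w|_{4h})$. Picard iteration from each real point extends $w$, and hence $[\mathcal N]_s$, to a fixed strip with a bound $C\varepsilon$.

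Equation (8) and the exponential accuracy of the trapezoidal rule for such integrands give $\|\mathcal F_\Delta(z_*)\|_{4h}\le C\varepsilon e^{-c/\Delta x}$. This is at most $C\varepsilon2^{-s}$ for small $c_3$. The omitted tails add $O(\varepsilon^22^{-s})$ to each update, so the iterates stay in the ball. Each update halves the distance to $z_*$ and adds at most $C\varepsilon2^{-s}$. This proves (d). ∎

### 3.2. Patterns with any number of solitons

**Theorem 1.** *Assume (H). Let $\psi$ solve Eq. (1), and set $E_0=\|\psi(0)-\Phi(p^0)\|_{H^1}$. There is a constant $C$, independent of $n$, $X$, $s$, $N$ and the separations, with the following property. If $p^0,\dots,p^{M-1}$ are admissible and $C^M(E_0+\delta_s)\le1$, then*

$$
\max_l\,|\psi(x_l,t)-\psi_{\rm num}(x_l,t)|\le C^M\big(E_0+\sqrt X\,2^{-s}\big),\qquad 0\le t\le t_M=\sum_{m<M}\frac{c_1}{\varepsilon(p^m)}. \tag{15}
$$

For $E_0\le C\delta_s$, a tolerance $\delta$ is reached with $s=O(M+\log(X/\delta))$ and $N=O(Xs)$. The total cost is then $O(MXs^5)$, with no factor of $1/\varepsilon$. This choice is allowed as long as $M+\log(X/\delta)\le c/\varepsilon$ along the trajectory. The largest allowed degree gives the error $C^M\sqrt X\exp(-ce^{\sigma d})$.

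A direct Gronwall estimate would amplify errors by $e^{C/\varepsilon}$ in one step. The next lemma replaces this factor with a constant.

**Lemma 3.** *Let $p$ be admissible, and let $E=\|\psi(0)-\Phi(p)\|_{H^1}+\delta_s\le\eta$. For $0\le t\le h$, we have $\psi=\Psi_y+w+r$ with $y=p(t)+a(t)$, where*

$$
|a|\le CE,\qquad \|r\|_{H^1}\le C(e^{-ct}+\varepsilon^{3/4})E. \tag{16}
$$

*In particular, $\|\psi-\psi^{\rm a}\|_{H^1}\le CE$.*

*Proof.* Here $\varphi_j$, $\zeta_j$ and $\omega_j$ are centered at $y_j$. If $|u_j|\le\omega_j^{1/4}$, then Eq. (4) and the Cauchy-Schwarz inequality give

$$
\Big\|\sum_ja_ju_j\Big\|\le C|a|,\qquad \big|(\langle u_j,r\rangle)_{j=1}^n\big|\le C\|r\|. \tag{17}
$$

These bounds make the estimates below uniform in $n$.

*Modulation.* We determine $a$ by $\langle\zeta_j,r\rangle=0$. The matrix $\langle\zeta_j,\varphi_k'\rangle$, summed over periodic copies, is $I+O(\varepsilon^{3/4})$. The implicit function theorem and Eq. (17) give a Lipschitz decomposition in a fixed $H^1$ neighborhood of $\psi^{\rm a}$. There, $|a|+\|r\|_{H^1}$ is comparable to $\|\psi-\psi^{\rm a}\|_{H^1}$. We argue on the time interval where this quantity is small; the final bound extends that interval to $h$.

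Let $\mathcal L=\mathcal L[\Psi_y+w]$ and $D_y=f(\Psi_y+w)+\sum v_j\varphi_j'-w_t$, so that $D_{p(t)}=D$. Then

$$
r_t=\mathcal Lr+b,\qquad b=D_y+\sum_j\dot a_j\varphi_j'+O(\|r\|_{H^1}^2), \tag{18}
$$

where the last term is measured in $H^1$.

The operator $\mathcal L$ differs from the Jacobian of soliton $j$ alone by a multiplier of size $C(\varepsilon+\sum_{k\ne j}\omega_k)$. Hence $\mathcal L^*\zeta_j$ and $\partial D_y/\partial y_j=-\mathcal L\varphi_j'-v_j\varphi_j''$, together with their $x$ derivatives, are bounded by

$$
C\min(\varepsilon,\omega_j)\le C\varepsilon^{3/4}\omega_j^{1/4}.
$$

Moreover, $\langle\omega_k,\min(\varepsilon,\omega_j)\rangle\le C\min(\varepsilon,e^{-\sigma|y_j-y_k|/2})$, and this matrix has row and column sums $O(\varepsilon)$. With Eq. (17) and Lemma 2(b), we obtain

$$
\|D_y\|_{H^1}\le C(\varepsilon^{3/4}|a|+\varepsilon\delta_s),\qquad \big|(\langle\zeta_j,D_y\rangle)_j\big|\le C\varepsilon(|a|+\delta_s).
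$$

Differentiating the constraint gives $\langle\zeta_j,r_t\rangle=\dot y_j\langle\zeta_j',r\rangle$. We insert Eq. (18) and solve for $\dot a$, finding

$$
\dot a=-(\langle\zeta_j,D_y\rangle)_j+O\big(\varepsilon^{3/4}\|r\|_{H^1}+\|r\|_{H^1}^2+\varepsilon^{7/4}(|a|+\delta_s)\big), \tag{19}
$$

$$
\|b\|_{H^1}\le C\big(\varepsilon^{3/4}(|a|+\delta_s+\|r\|_{H^1})+\|r\|_{H^1}^2\big). \tag{20}
$$

*One soliton.* Let $\Pi=I-\varphi'\langle\zeta,\cdot\rangle$. We first show that $e^{t\mathcal L_1}\Pi$ decays exponentially in $L^2$; see also [10]. By the Gearhart-Prüss theorem [17], it suffices to bound the resolvent on the range of $\Pi$ uniformly for ${\rm Re}\,\lambda\ge0$. Bounded $\lambda$ are covered by (H). Large ${\rm Re}\,\lambda$ are covered because $\mathcal L_1$ is a bounded perturbation of a skew-adjoint operator.

In the eigenbasis of $J$, the equation $(\lambda-\mathcal L_1)u=\xi$ reads

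$$
\big(\lambda+1\mp\tfrac i2\partial_x^2\mp i\beta\big)u_\pm=\beta_\pm u_\mp+\xi_\pm,
$$

with bounded coefficients and real $\beta$. Let ${\rm Im}\,\lambda$ be large and positive. We pair each equation with its own component and take the imaginary part for $u_+$ and the real part for $u_-$. This gives

$$
{\rm Im}\,\lambda\,\|u_+\|\le C\|u\|+\|\xi\|,\qquad \|u_-\|\le C\|u_+\|+\|\xi\|.
$$

Thus $\|u\|\le C\|\xi\|$. Negative ${\rm Im}\,\lambda$ is treated by exchanging the components.

It follows that $W_1(u)=\int_0^\infty\|e^{t\mathcal L_1}\Pi u\|^2dt$ is a bounded quadratic form. Its derivative along $u_t=\mathcal L_1u$ is $-\|\Pi u\|^2$. It is also bounded below by $c\|\Pi u\|^2$, since $e^{t\mathcal L_1}$ is a group.

*Many solitons.* Choose time-independent cutoffs with $\sum\chi_j^2=1$ and $\chi_{j+n}=\chi_j(\cdot-X)$, such that $\chi_j=1$ within $d/3$ of $p_j$ and $|\chi_j'|+|\chi_j''|\le C/d$. We set

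$$
r_j=(\chi_jr)(\cdot+y_j),\qquad W=\sum_{j=1}^nW_1(r_j).
$$

The constraint gives $\langle\zeta,r_j\rangle=\langle(\chi_j-1)\zeta_j,r\rangle$. By Eq. (17), this vector has norm $O(\varepsilon^{1/4}\|r\|)$. Hence $\sum_{j=1}^n\|\Pi r_j\|^2\ge\frac12\|r\|^2$, and $W$ is comparable to $\|r\|^2$.

The difference $\partial_tr_j-\mathcal L_1r_j$ has four parts. They are the forcing $\chi_jb$, a first-order commutator with coefficients $O(1/d)$, a multiplier $O(\varepsilon^{1/3})$ acting on $r_j$, and $\dot y_j\partial_xr_j$. With $\vartheta=1/d+|\dot y|_\infty$, we find

$$
\dot W\le-\tfrac12\|r\|^2+C\vartheta\|r\|_{H^1}^2+C\|r\|\,\|b\|.
$$

This estimate loses a derivative. We recover it from $\mathcal E=\frac12\|r_x\|^2-\int_0^Xr\cdot\mathsf S(\Psi_y+w)\,r\,dx$. Because $J$ is skew, the second part of Eq. (2) does not change $\mathcal E$, and so

$$
\dot{\mathcal E}\le-2\mathcal E+C\vartheta\|r\|^2+C\|r\|_{H^1}\|b\|_{H^1}.
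$$

These calculations hold for smooth solutions and extend to $H^1$ by approximation.

For a large fixed $K$, the functional $Y=\mathcal E+KW$ is comparable to $\|r\|_{H^1}^2$. For large $d_0$ and small $\eta$, Eqs. (19) and (20) and Young's inequality give

$$
\dot Y\le-2cY+C\varepsilon^{3/2}(|a|^2+\delta_s^2),\qquad \frac{d}{dt}|a|^2\le cY+C\varepsilon(|a|^2+\delta_s^2).
$$

We add these inequalities and apply Gronwall's lemma with $\varepsilon h=c_1$, obtaining $Y+|a|^2\le CE^2$. The first inequality then gives the bound on $r$. ∎

*Proof of Theorem 1.* Let $E_m=\|\psi(t_m)-\Phi(p^m)\|_{H^1}$. By Lemma 2(d), $|p^{m+1}-p(h)|_\infty\le C2^{-s}$. Lemma 2(c) then gives $\|\psi^{\rm a}(h)-\Phi(p^{m+1})\|_{H^1}\le C\delta_s$. With Lemma 3, we obtain

$$
E_{m+1}+\delta_s\le C(E_m+\delta_s).
$$

For a sufficiently large constant in the theorem, its hypothesis keeps $E_m+\delta_s\le\eta$ for $m<M$. Within each step, the numerical field differs from $\psi^{\rm a}$ by at most $C2^{-s}$. Equation (15) follows from Lemma 3 and the embedding of $H^1$ in $L^\infty$, which is uniform for $X\ge1$. ∎

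The proof does not require identical pulses. It applies to any finite list of profiles that satisfy (H) on a common pedestal, with constants that depend on the list. A stationary molecule that satisfies (H) can thus be treated as one pulse, and the step is then set by the distance between molecules.

As in [9], general initial data are first passed through a short transient. We now show that $O(s)$ photon lifetimes suffice to make $E_0\le C\delta_s$.

**Proposition 1.** *Let $p$ be admissible, and suppose that $\|\psi(0)-\Psi_p\|_{H^1}+\varepsilon X+s(\varepsilon+\delta_s)\le\eta$. There are a constant $T$ and positions $p^0$ such that $\|\psi(sT)-\Phi(p^0)\|_{H^1}\le C\delta_s$. These positions may be taken from the least-squares conditions $\langle\varphi_j',\psi(sT)-\Psi_{p^0}\rangle=0$.*

*Proof.* Equation (16) and Lemma 2(c) give

$$
\|\psi(t)-\Phi(y(t))\|_{H^1}\le C\big(e^{-ct}+\sqrt{\varepsilon X}\big)E. \tag{21}
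$$

We fix $T$ large and then $\eta$ small, so that $T\le h$ and the factor multiplying $E$ is at most $1/2$ at $t=T$. We restart from $y(T)$ and repeat. The distance after $k$ rounds satisfies $B_{k+1}\le(B_k+\delta_s)/2$, so that $B_k\le2^{-k}B_0+\delta_s$.

During $s$ rounds the positions move by at most $C(s\varepsilon+B_0+s\delta_s)\le\rho$, so the lemmas continue to apply. Finally, $\Phi(y)$ satisfies the least-squares conditions at $y$ exactly. By the implicit function theorem, the fitted positions lie within $C\delta_s$ of the final $y$, and Lemma 2(c) completes the proof. ∎

### 3.3. Relaxation to a soliton molecule

The factor $C^M$ in Theorem 1 allows for trajectories that separate near unstable equilibria. We now remove it for the relaxation of a molecule in a well.

The leading-order velocity is $V_j(y)=-\langle\zeta(\cdot-y_j),f(\Psi_y)\rangle$. Let $|a|_\perp$ be the norm of $a$ after its mean has been subtracted. We call the set $\{y:|y-p_e|_\perp\le2\varrho\}$, with $0<\varrho\le1$, a *well* if $|V(p_e)|_\perp=0$ and, throughout this set,

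$$
a\cdot V'(y)\,a\le-\gamma\,\varepsilon(p_e)\,|a|^2\qquad\text{whenever }\sum_{j=1}^na_j=0. \tag{22}
$$

Here $\gamma>0$. For a nearest-neighbor law with pair potential $U$, the left side equals $-\sum U''(y_{j+1}-y_j)(a_{j+1}-a_j)^2$, so the condition expresses convexity of the bonds. We do not assume that a potential exists. We write ${\rm dist}$ for the $H^1$ distance minimized over rotations of the ring.

**Theorem 2.** *Suppose that all configurations in a well are admissible, that $|p^0-p_e|_\perp\le\varrho$, and that $E_0+\delta_s+\varepsilon(p_e)X\le\eta$. Then*

$$
{\rm dist}\big(\psi(t),\psi^{\rm a}(t)\big)\le C(E_0+\delta_s)\qquad\text{for all }t\ge0, \tag{23}
$$

$$
{\rm dist}\big(\psi(t),\Phi(p^m)\big)\le C(e^{-cm}+\delta_s)\qquad\text{for all }m\ge C\text{ and }t\ge t_m. \tag{24}
$$

*Here $\psi^{\rm a}$ is defined step by step, and the algorithm computes it to within $C2^{-s}$ on the grid. The constants in this theorem may depend on $\gamma$ and $\varrho$.*

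For $E_0\le C\delta_s$, we may therefore take $s=O(\log(X/\delta))$ and stop after $O(\log(1/\delta))$ steps. The last field is accurate at all later times, and the total cost is $O(X\log^6(X/\delta))$.

*Proof.* Write $\varepsilon=\varepsilon(p_e)$, which is comparable to $\varepsilon(y)$ throughout the well. From the definition of $D_y$,

$$
\langle\zeta_j,D_y\rangle=v_j-V_j(y)+e_j(y),
$$

$$
e_j=\langle\zeta_j,\,f(\Psi_y+w)-f(\Psi_y)-w_t\rangle+\sum_{k\ne j}v_k\langle\zeta_j,\varphi_k'\rangle .
$$

Lemma 2(a) and the bound on $\mathcal L^*\zeta_j$ give $e_j=O(\varepsilon^{3/2})$. By Eq. (3), this remains true in a fixed complex neighborhood of $y$. Cauchy's inequality then shows that the Euclidean norm of $e$ and its Lipschitz constant are at most $C\sqrt n\,\varepsilon^{3/2}\le C\varepsilon\sqrt{\varepsilon X}$.

Taking $y=p(t)$ gives $\dot p=V(p)+O(\varepsilon(\sqrt{\varepsilon X}+\delta_s))$. The positions jump by $O(\delta_s)$ between steps. By Eq. (22),

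$$
|p(t)-p_e|_\perp\le\varrho\,e^{-\gamma\varepsilon t}+C(\sqrt{\varepsilon X}+\delta_s)\le\tfrac32\varrho \tag{25}
$$

for all $t$, so the computed trajectory remains in the well.

Subtracting the identities at $p(t)+a$ and at $p(t)$ turns Eq. (19) into $\dot a=V(p+a)-V(p)+\text{remainder}$. By Eq. (16), the norm of the remainder integrates over one step to at most $C(\sqrt{\varepsilon X}\,E+E^2+\delta_s)$. Since $V$ is invariant under rotations, Eq. (22) gives

$$
|a(h)|_\perp\le e^{-\gamma\varepsilon h}|a(0)|_\perp+C\big(\sqrt{\varepsilon X}\,E+E^2+\delta_s\big). \tag{26}
$$

We follow positions $y^m$, with $y^0=p^0$, through the quantities

$$
A_m=|y^m-p^m|_\perp,\qquad B_m=\|\psi(t_m)-\Phi(y^m)\|_{H^1}.
$$

Before each step, we rotate $\psi$ and $y^m$ so that $y^m-p^m$ has mean zero. Lemma 2(c) and the Lipschitz property of the decomposition give

$$
E\le C(A_m+B_m+\delta_s),\qquad a(0)=y^m-p^m+O(B_m+\sqrt{\varepsilon X}A_m+\delta_s).
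$$

We take $y^{m+1}=y(h)$. As long as $A_m+B_m$ is below a fixed threshold, Eqs. (26) and (21) yield

$$
A_{m+1}\le(1-2c)A_m+C(B_m+\delta_s),\qquad B_{m+1}\le C\sqrt{\varepsilon X}\,(A_m+B_m+\delta_s).
$$

For a large fixed $K$ and small $\eta$, the sum $Z_m=A_m+KB_m$ therefore satisfies

$$
Z_{m+1}\le(1-c)Z_m+C\delta_s. \tag{27}
$$

It stays below the threshold, and Lemma 3 gives Eq. (23).

By Eqs. (23) and (25), there is a fixed $m_0$ such that, for every $\tau\ge0$, a rotation of $\psi(t_{m_0}+\tau)$ is close enough to $\Phi(p^{m_0})$ to start this recursion. We apply Eq. (27) from step $m_0$ to the shifted solution $\psi(\cdot+\tau)$. This bounds ${\rm dist}(\psi(t_m+\tau),\Phi(p^m))$ by $C(e^{-cm}+\delta_s)$, uniformly in $\tau$, which is Eq. (24). ∎

### 3.4. Accuracy limit of the synergetic projection

With exact integration in space and time, the synergetic projection gives

$$
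u_t=\mathcal M[u]f(u), \tag{28}
$$

where $\mathcal M[u]$ is the spectral projector of $\mathcal L[u]$ for the eigenvalues in a small fixed disk $|\lambda|<\lambda_0$.

**Theorem 3.** *Fix $\nu>0$. Let $p$ be admissible, with $|v_j(0)|\ge\nu\varepsilon$ for some $j$. Let $\psi$ solve the LLE with $\|\psi(0)-\Phi(p)\|_{H^1}+\delta_s\le\varepsilon^2$. If $d$ is sufficiently large, depending on $\nu$, then every solution $u\in C^1([0,h];C^2)$ of Eq. (28), whatever its initial value, satisfies*

$$
\max_{0\le t\le h}\|u(t)-\psi(t)\|_\infty\ge c\,\nu^4\varepsilon. \tag{29}
$$

For the two-soliton law quoted in [9], the condition on $v_j$ means that the separation is not close to a zero of the cosine factor.

*Proof.* By Lemma 3, $\psi=\psi^{\rm a}+O(\varepsilon^2)$. It therefore suffices to bound $\Delta=\max_t\|u-\psi^{\rm a}\|_\infty$ from below, and we may assume $\Delta\le\varepsilon$.

We first locate the slow eigenspace. At a fixed time, let $\mathcal L=\mathcal L[u]$ and $\Theta a=\sum a_k\varphi_k'$, with positions $p(t)$. Operator bounds here refer to maximum norms. Equation (4) gives $\mathcal L\Theta=O(\varepsilon)$. After we apply $G$, the problem

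$$
\mathcal Lr+\Theta a=\xi,\qquad \langle\varphi_k',r\rangle=0 \tag{30}
$$

is an $O(\varepsilon)$ perturbation of $\mathcal B$. By Lemma 1, it has a unique solution bounded by $C\|\xi\|_\infty$.

A contraction argument then solves $\mathcal L\Theta_1-\Theta\Lambda=-\mathcal L\Theta+\Theta_1\Lambda$ for an operator $\Theta_1$ and an $n\times n$ matrix $\Lambda$, both $O(\varepsilon)$. With $\tilde\Theta=\Theta+\Theta_1$, we have $\mathcal L\tilde\Theta=\tilde\Theta\Lambda$.

For $|\lambda|\le\lambda_0$, Eq. (30) remains uniformly solvable with $\mathcal L-\lambda$ and $\tilde\Theta$ in place of $\mathcal L$ and $\Theta$. Its solution is analytic in $\lambda$, and

$$
(\mathcal L-\lambda)^{-1}\xi=r(\lambda)+\tilde\Theta(\Lambda-\lambda)^{-1}a(\lambda).
$$

Integrating around $|\lambda|=\lambda_0$ gives $\mathcal M=\tilde\Theta\,\Xi$ with $\Xi=O(1)$. Hence $\mathcal M\mathcal L=\mathcal L\mathcal M=\tilde\Theta\Lambda\Xi$.

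Now $f(u)=f(\psi^{\rm a})+\mathcal L(u-\psi^{\rm a})+O(\varepsilon^2)$, and $f(\psi^{\rm a})=O(\varepsilon)$. Therefore $u_t=\tilde\Theta a$ with $|a|_\infty\le C\varepsilon$, and

$$
\partial_tf(u)=\tilde\Theta\Lambda a=\sum_kb_k\varphi_k'+O(\varepsilon^3),\qquad |b|_\infty\le C\varepsilon^2. \tag{31}
$$

We test against the fixed function $\theta=\varphi''(\cdot-p_j(0))$ and put $\tau=\varepsilon t$. Since $\langle\varphi'',\varphi'\rangle=0$, Lemma 2(a) gives

$$
\langle\theta,\varphi_j'\rangle=-\|\varphi''\|^2v_j(0)\,t+O(\tau^2),\qquad \sum_{k\ne j}|\langle\theta,\varphi_k'\rangle|\le C\sqrt\varepsilon .
$$

Integrating Eq. (31), we find

$$
\big|\langle\theta,\,f(u(t))-f(u(0))\rangle\big|\le C\varepsilon(\tau^2+\sqrt\varepsilon).
$$

On the other hand, $f(\psi^{\rm a})=-\sum v_k\varphi_k'+O(\varepsilon^2)$, so that

$$
\langle\theta,\,f(\psi^{\rm a}(t))-f(\psi^{\rm a}(0))\rangle=\|\varphi''\|^2v_j(0)^2\,t+O\big(\varepsilon(\tau^2+\sqrt\varepsilon)\big).
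$$

Two integrations by parts give $|\langle\theta,f(u)-f(\psi^{\rm a})\rangle|\le C\Delta$ at each time. Combining the three estimates,

$$
C\Delta\ge\varepsilon\big(\|\varphi''\|^2\nu^2\tau-C\tau^2-C\sqrt\varepsilon\big).
$$

Since $\nu\le C$ by Lemma 2(a), we may take $\tau\le c_1$ to be a small constant times $\nu^2$. This proves Eq. (29). ∎

Akter et al. also discard the translation mode. For a mirror-symmetric pair, this mode is odd while $f(u)$ is even, so discarding it leaves Eq. (28) unchanged. More generally, the proof uses only that $u_t$ lies in the slow eigenspace and is $O(\varepsilon)$. It therefore covers any selection of slow modes with that bound, with a constant $c$ that depends on the bound. The theorem concerns the field, and it does not assert a lower bound for the position error alone.

## 4. Conclusion

We have introduced a method for weakly interacting solitons of the LLE that advances the positions with a polynomial in time and rebuilds the slaved field at every step. It needs only fast Fourier transforms and fixed single-soliton data. Its steps are proportional to the interaction time, and the constants in its error bound do not depend on the number of solitons. Over one interaction time, the synergetic projection of a moving pattern has a field error of at least $c\varepsilon$, whereas the present method attains $C\sqrt X\,e^{-c/\varepsilon}$. In a potential well, logarithmically many steps describe the evolution for all time, up to a rotation.

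The analysis has limits. We have not evaluated $d_0$, so we do not claim that the theorems cover the first bound state, near separation 8, studied in [9]. The operation counts assume exact arithmetic and exclude the single-soliton precomputation and the initial transient. The step is set by the smallest gap between the chosen pulses, and collisions require a conventional solver. An implementation is needed to determine the practical speed-up.
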